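\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Avg}{Avg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Riesz product disproves the scalar $T1$ theorem]{A Riesz product disproves the scalar $T1$ theorem for doubling measures when $p\neq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero: when $p\neq2$, the scalar $\mathcal{A}_p$ and full testing conditions do not control the two-weight $L^p$ norm of an individual Riesz transform, even if both measures have nearly the doubling constant of Lebesgue measure. The weights are explicit. For $p<2$, the first is a ternary Riesz product in one coordinate, and the second is its maximal function raised to the power $1-p$. The proof needs no small step construction, no remodeling and no separation of frequencies.

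In the appendix, the same estimates yield a single pair of weights for which the norm is infinite.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For the Hilbert transform on $L^2$, the two-weight norm inequality is equivalent to a Muckenhoupt condition together with testing on indicators of intervals \cite{LaSaShUr,Lac,Hyt}. For doubling measures there is a similar theorem for the vector Riesz transform \cite{LaWi}. Its extension to $p\neq2$ in \cite{SaWi} uses \emph{quadratic} conditions of the kind introduced by Hyt\"onen and Vuorinen, and one may ask whether the \emph{scalar} conditions would be enough.

We recall these conditions for the vertical Riesz transform $R_2$ in the plane. Given measures $\sigma$ and $\omega$, let $\mathfrak{N}_{R_2,p}(\sigma,\omega)$ be the norm of $f\mapsto R_2(f\sigma)$ from $L^p(\sigma)$ to $L^p(\omega)$. The full testing constant is defined by
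\[
\mathfrak{T}^{\operatorname{full}}_{R_2,p}(\sigma,\omega)^p\equiv\sup_Q\frac{1}{|Q|_\sigma}\int_{\mathbb{R}^2}|R_2(\mathbf{1}_Q\sigma)|^p\,d\omega\,,
\]
where $Q$ runs over all axis-parallel squares; the truncations implicit here are described in Section \ref{subsection:norm}. The Muckenhoupt characteristic and its two-tailed version are
\begin{align*}
A_p(\sigma,\omega)&\equiv\sup_Q\left(\frac{|Q|_\omega}{|Q|}\right)^{\frac1p}\left(\frac{|Q|_\sigma}{|Q|}\right)^{\frac1{p'}},\\
\mathcal{A}_p(\sigma,\omega)&\equiv\sup_Q\left(\frac1{|Q|}\int s_Q^p\,d\omega\right)^{\frac1p}\left(\frac1{|Q|}\int s_Q^{p'}\,d\sigma\right)^{\frac1{p'}},\qquad s_Q(x)\equiv\frac{|Q|}{[\ell(Q)+\dist(x,Q)]^2}\,.
\end{align*}
The doubling constant of $\mu$ is $\sup_Q|2Q|_\mu/|Q|_\mu$, which equals $4$ for Lebesgue measure.

Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero showed that the scalar conditions are insufficient when $p\neq2$, first for the Hilbert transform and non-doubling measures \cite{AlLuSaUr2}, and then in the following form, which is the main theorem of \cite{AlLuSaUr3}.

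\begin{theorem}[\cite{AlLuSaUr3}]\label{thm:main}
Suppose $1<p<\infty$, $p\neq2$, $\Gamma>1$ and $\tau>0$. Then there are measures $\sigma$ and $\omega$ on $\mathbb{R}^2$, each with doubling constant at most $4+\tau$, such that
\begin{equation}\label{eq:scalar}
\mathfrak{T}^{\operatorname{full}}_{R_2,p}(\sigma,\omega)+\mathfrak{T}^{\operatorname{full}}_{R_2,p'}(\omega,\sigma)+\mathcal{A}_p(\sigma,\omega)+\mathcal{A}_{p'}(\omega,\sigma)\leq C_p
\end{equation}
and $\mathfrak{N}_{R_2,p}(\sigma,\omega)>\Gamma$. The constant $C_p$ depends on $p$ alone.
\end{theorem}

The proof in \cite[Sections 4--8]{AlLuSaUr3}, the only earlier one we know of, starts from a non-doubling example of \cite{SaWi}. It rearranges this example twice, by the small step construction of Kakaroumpas and Treil \cite{KaTr} and by Nazarov's remodeling with transition intervals \cite{NaVo}. It then obtains testing from oscillatory estimates for $R_2$, through an inductive choice of widely separated frequencies.

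We keep from \cite{AlLuSaUr1,AlLuSaUr3} the idea of letting the weights depend on $x_1$ only, but none of these steps is needed. For $1<p<2$, which is enough by duality, our weights are
\begin{equation}\label{eq:weights}
\sigma\equiv P_n(x_1)\,,\qquad\omega\equiv\Big(\max_{0\leq k\leq n}P_k(x_1)\Big)^{1-p},\qquad\text{where }P_k(x)\equiv\prod_{j=0}^{k-1}h(3^jx)\,.
\end{equation}
Here $P_0\equiv1$, and $h$ is the $1$-periodic function equal to $1+2\epsilon$ on $[\frac13,\frac23)$ and to $1-\epsilon$ on the rest of $[0,1)$. We choose $\epsilon$ small in terms of $p$ and $\tau$, and then $n$ large. The argument runs as follows:
\begin{itemize}
\item in Section \ref{section:weights}, we note that translation by a power of $3$ changes $P_k$ \emph{pointwise} by a factor close to $1$. This property survives taking maxima and powers, so both weights have doubling constant close to $4$. The $A_p$ condition is built into the definition of $\omega$, and the maximal function of $\sigma$ has integral at least a multiple of $n$.
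\item in Section \ref{section:norm}, we apply $R_2$ to a random sum of indicators of squares of $n+1$ sizes. This will show that $\mathfrak{N}_{R_2,p}(\sigma,\omega)$ grows at least like $n^{\frac1p-\frac12}$.
\item in Section \ref{section:testing}, we prove that full testing for $R_2$ follows from $A_p$ for \emph{every} pair of weights in $x_1$ whose averages vary slowly with the scale. So testing places no further demands on the construction.
\end{itemize}

\begin{remark}
The separate ingredients are known. The products $P_k$ go back to an idea of Kahane \cite{Kah}; they appear in this exact form, with the digit count that gives doubling, in \cite{GaKiSc}. Pairing $\sigma$ with $(M\sigma)^{1-p}$ is a classical way to satisfy $A_p$; see the factored weights of \cite{CrMaPe}. Our lower bound for the maximal function is a case of the reverse $L\log L$ inequality of Stein and Gundy \cite{Ste,Gun}. Proposition \ref{prop:norm} is a case of the necessity of the quadratic Muckenhoupt condition \cite{Vuo,SaWi}, which is also the obstruction in \cite{AlLuSaUr3}, and its random signs are those of \cite{MaZy}. The treatment of the tails, and the cancellation in \eqref{eq:odd}, also occur in \cite{AlLuSaUr3}. Our contribution is the first and third points above. All the facts we use are proved below.
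\end{remark}

Finally, in Appendix \ref{section:single} we replace $\Gamma$ by $\infty$, and record the changes needed in higher dimensions.

\section{Preliminaries}

\subsection{Notation and implicit constants}
We write $a\lesssim b$ when $a\leq Cb$ with $C$ depending only on $p$. A weight is a locally integrable function $w$ on $\mathbb{R}$ that is positive almost everywhere. We identify it with the measure $w(x_1)\,dx_1\,dx_2$ on $\mathbb{R}^2$. Its integral and its average over an interval $I$ are $|I|_w$ and $E_Iw$, so that $|Q|_w=|Q|\,E_Iw$ for a square $Q=I\times J$. The dilates $\lambda I$ and $\lambda Q$ are concentric with $I$ and $Q$.

The triadic intervals are $[m3^{-k},(m+1)3^{-k})$ with $k,m\in\mathbb{Z}$, and a triadic square is a product of two of them of equal length. Let $\mathbb{E}_kw(x)$ be the average of $w$ over the triadic interval of length $3^{-k}$ containing $x$, and set
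\[
M_nw\equiv\max_{0\leq k\leq n}\mathbb{E}_kw\,.
\]

\subsection{Truncations of \texorpdfstring{$R_2$}{R2}, and duality}\label{subsection:norm}
The kernel of $R_2$ is $K(z)\equiv z_2/(2\pi|z|^3)$. For $0<\delta<R<\infty$, fix a smooth function $\eta_{\delta,R}$ with values in $[0,1]$ and compact support in $(0,\infty)$, equal to $1$ on $[\delta,R]$. A \emph{truncation} $T$ of $R_2$ is given by
\[
T_\sigma f(x)\equiv\int K_T(x-y)f(y)\,d\sigma(y)\,,\qquad K_T(z)\equiv\eta_{\delta,R}(|z|)K(z)\,,
\]
for bounded $f$ of compact support. As in \cite{AlLuSaUr3}, the norm and the testing constants are suprema over all truncations.

Since $K_T$ is bounded and odd, Fubini's theorem and duality give
\[
\mathfrak{N}_{R_2,p}(\sigma,\omega)=\mathfrak{N}_{R_2,p'}(\omega,\sigma)\,.
\]
Also $A_p(\sigma,\omega)=A_{p'}(\omega,\sigma)$ and $\mathcal{A}_p(\sigma,\omega)=\mathcal{A}_{p'}(\omega,\sigma)$ by definition. Thus Theorem \ref{thm:main} is unchanged by the exchange $(\sigma,\omega,p)\leftrightarrow(\omega,\sigma,p')$, and it is enough to prove it for $1<p<2$.

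\subsection{Flat weights have small doubling constant}

\begin{definition}
Let $\kappa>1$ and $0<\alpha\leq1$. A weight $w$ is \emph{$\kappa$-flat} if
\[
\kappa^{-1}w(x)\leq w(x+3^k)\leq\kappa\,w(x)\qquad\text{for all }k\in\mathbb{Z}\text{ and almost all }x\,.
\]
It is \emph{$\alpha$-regular} if $2^{-\alpha}E_Iw\leq E_{2I}w\leq2^\alpha E_Iw$ for every interval $I$.
\end{definition}

Flatness is a pointwise condition, so it is preserved, with the same $\kappa$, by maxima, by positive linear combinations, and by the powers $w\mapsto w^r$ with $|r|\leq1$.

An $\alpha$-regular weight has doubling constant at most $2^{2+\alpha}$ on $\mathbb{R}^2$. By iteration it satisfies
\begin{equation}\label{eq:growth}
E_{2^jI}w\leq2^{\alpha|j|}E_Iw\,,\qquad j\in\mathbb{Z}\,,
\end{equation}
and in particular
\begin{equation}\label{eq:compare}
E_Iw\leq24\,E_{8J}w\lesssim E_Jw\qquad\text{if }I\subset8J\text{ and }|J|\leq3|I|\,.
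\end{equation}

\begin{lemma}\label{lem:flat}
For each $\alpha\in(0,1]$ there is $\kappa>1$ such that every $\kappa$-flat weight is $\alpha$-regular.
\end{lemma}

\begin{proof}
Let $N\geq3$ and let $w$ be $\kappa$-flat. Given $I$, write $|I|=L3^k$ with $k\in\mathbb{Z}$ and $N\leq L<3N$. At most $6N+2$ triadic intervals of length $3^k$ meet $2I$, and they are consecutive. By flatness, the integrals of $w$ over any two of them differ by a factor of at most $\kappa^{6N+2}$. The interval $I$ contains at least $L-2$ of them and meets at most $L+2$; for $2I$ these numbers are $2L-2$ and $2L+2$. Hence $E_{2I}w/E_Iw$ and its reciprocal are at most
\[
\frac{N+2}{N-2}\,\kappa^{6N+2}.
\]
This is at most $2^\alpha$ if we take $N$ large and then $\kappa$ close to $1$.
\end{proof}

\section{A pair of regular weights which satisfies \texorpdfstring{$A_p$}{Ap} but has a large maximal function}\label{section:weights}

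\begin{proposition}\label{prop:weights}
Let $1<p<2$ and $0<\alpha\leq1$. There are $\epsilon\in(0,\frac12)$ and $c_\epsilon>0$ such that, for every $n\geq1$, the weights $\sigma$ and $\omega$ in \eqref{eq:weights} are $\alpha$-regular and satisfy
\[
A_p(\sigma,\omega)\lesssim1\,,\qquad\int_0^1\sigma\,dx=1\,,\qquad\int_0^1(M_n\sigma)^p\,\omega\,dx\geq c_\epsilon n\,.
\]
\end{proposition}

\begin{proof}
Set $P_n^*\equiv\max_{0\leq k\leq n}P_k$. The factor $h(3^jx)$ is constant on triadic intervals of length $3^{-j-1}$, and has average $1$ on those of length $3^{-j}$. Therefore $\mathbb{E}_kP_n=P_k$ for $0\leq k\leq n$, while $\mathbb{E}_kP_n=P_0$ for $k<0$ and $\mathbb{E}_kP_n=P_n$ for $k>n$. In particular $\int_0^1\sigma=1$ and $M_n\sigma=P_n^*$.

\textbf{Regularity.} With $\kappa\equiv\frac{1+2\epsilon}{1-\epsilon}$ we have $P_k(x)=(1-\epsilon)^k\kappa^{\nu(x)}$, where $\nu(x)$ counts the $1$'s among the first $k$ ternary digits of the fractional part of $x$. Adding a power of $3$ to $x$ turns a block of $2$'s, possibly empty, into $0$'s, and alters at most one other digit of the fractional part. So it changes $\nu$ by at most one, and every $P_k$ is $\kappa$-flat. Hence so are $\sigma=P_n$ and $\omega=(P_n^*)^{1-p}$. By Lemma \ref{lem:flat}, we can fix $\epsilon$, independently of $n$, so that both are $\alpha$-regular.

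\textbf{The $A_p$ condition.} If $J$ is triadic, then $E_J\sigma\leq P_n^*$ on $J$. Thus $\omega\leq(E_J\sigma)^{1-p}$ on $J$, and
\[
(E_J\sigma)^{p-1}E_J\omega\leq1\,.
\]
An arbitrary interval $I$ meets a triadic interval $J$ with $|I|\leq|J|<3|I|$. Applying \eqref{eq:compare} to both weights gives $A_p(\sigma,\omega)\lesssim1$.

\textbf{The maximal function.} Let $1\leq k\leq n$. Since $u-1\geq\log u$ and $P_k\leq2P_{k-1}^*$, we have
\[
P_k^*-P_{k-1}^*\geq P_{k-1}^*\log\frac{P_k^*}{P_{k-1}^*}\geq\frac12P_k\log\frac{P_k^*}{P_{k-1}^*}\,.
\]
The logarithm is constant on triadic intervals of length $3^{-k}$. So when we integrate over $[0,1)$, we may replace the factor $P_k=\mathbb{E}_kP_n$ by $P_n$. The sum over $k$ then telescopes, and
\begin{equation}\label{eq:entropy}
\int_0^1P_n^*\geq\frac12\int_0^1P_n\log P_n^*\geq\frac12\int_0^1P_n\log P_n=c_\epsilon n\,,\qquad c_\epsilon\equiv\frac12\int_0^1h\log h\,.
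\end{equation}
The equality holds because the factors $h(3^jx)$ depend on different digits, so they are independent copies of $h$, which has mean $1$. As $h$ is not constant, $c_\epsilon>0$ by Jensen's inequality. Finally, $(M_n\sigma)^p\omega=P_n^*$.
\end{proof}

\section{The maximal function and a lower bound for the norm of \texorpdfstring{$R_2$}{R2}}\label{section:norm}

\begin{proposition}\label{prop:norm}
Let $1<p<2$. For all weights $\sigma$ and $\omega$ and all $n\geq1$,
\[
\int_0^1(M_n\sigma)^p\,\omega\,dx\lesssim\mathfrak{N}_{R_2,p}(\sigma,\omega)^p\,(n+1)^{\frac p2}\int_0^1\sigma\,dx\,.
\]
\end{proposition}

\begin{proof}
Let $\mathcal{Q}$ consist of the triadic squares in $[0,1)^2$ of sidelength at least $3^{-n}$, and let $T$ be the truncation with $\delta=3^{-n}$ and $R=4$. For $Q\in\mathcal{Q}$, consider the lower square $Q'\equiv Q-2\ell(Q)e_2$. If $x\in Q$ and $y\in Q'$, then $\ell(Q)\leq x_2-y_2\leq|x-y|\leq4\ell(Q)$, so $K_T(x-y)\gtrsim|Q|^{-1}$. Since $|Q'|_\sigma=|Q|_\sigma$, it follows that
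\begin{equation}\label{eq:positive}
T_\sigma\mathbf{1}_{Q'}(x)\gtrsim\mathbb{E}_k\sigma(x_1)\qquad\text{if }x\in Q\text{ and }\ell(Q)=3^{-k}.
\end{equation}

Let $f\equiv\sum_{Q\in\mathcal{Q}}r_Q\mathbf{1}_{Q'}$, and let $\Avg$ denote the average over all choices of the signs $r_Q=\pm1$. The squares $Q'$ lie in $S\equiv[0,1)\times[-2,1)$, and those of any one size are disjoint. Because $p<2$,
\[
\Avg|f|^p\leq\left(\Avg f^2\right)^{\frac p2}=\Big(\sum_{Q\in\mathcal{Q}}\mathbf{1}_{Q'}\Big)^{\frac p2}\leq(n+1)^{\frac p2}\mathbf{1}_S\,.
\]
On the other hand, $T_\sigma\mathbf{1}_{Q'}=\Avg(r_QT_\sigma f)$, so $|T_\sigma\mathbf{1}_{Q'}|^p\leq\Avg|T_\sigma f|^p$ for every $Q\in\mathcal{Q}$. By \eqref{eq:positive}, we get $M_n\sigma(x_1)^p\lesssim\Avg|T_\sigma f(x)|^p$ for $x\in[0,1)^2$. Integrating against $\omega$ yields
\[
\int_0^1(M_n\sigma)^p\,\omega\,dx\lesssim\Avg\|T_\sigma f\|_{L^p(\omega)}^p\leq\mathfrak{N}_{R_2,p}(\sigma,\omega)^p\Avg\|f\|_{L^p(\sigma)}^p\leq\mathfrak{N}_{R_2,p}(\sigma,\omega)^p(n+1)^{\frac p2}|S|_\sigma\,,
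\]
and $|S|_\sigma=3\int_0^1\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: full testing for \texorpdfstring{$R_2$}{R2} follows from \texorpdfstring{$A_p$}{Ap}}\label{section:testing}

\subsection{Testing holds for all regular weights}
Set $\beta\equiv\frac1{4pp'}$. For $q\in\{p,p'\}$ we have
\begin{equation}\label{eq:beta}
2\beta q<\tfrac12\,,\qquad\beta<\tfrac1{q'}<q-1\,.
\end{equation}

\begin{proposition}\label{prop:testing}
Let $1<p<\infty$. If $\sigma$ and $\omega$ are $\beta$-regular weights, then
\[
\mathcal{A}_p(\sigma,\omega)+\mathfrak{T}^{\operatorname{full}}_{R_2,p}(\sigma,\omega)+\mathfrak{T}^{\operatorname{full}}_{R_2,p'}(\omega,\sigma)\lesssim A_p(\sigma,\omega)\,.
\]
\end{proposition}

\begin{proof}
By symmetry, we need only bound the first two terms. Fix a truncation $T$ and a square $Q=I\times[a,b)$ of sidelength $\ell$.

\textbf{The tails.} Let $w\in\{\sigma,\omega\}$ and $q\in\{p,p'\}$. We have $s_Q\leq1$, and $s_Q\lesssim4^{-j}$ outside $2^{j-1}Q$ for $j\geq1$. So \eqref{eq:growth} and \eqref{eq:beta} give
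\begin{equation}\label{eq:tails}
\frac1{|Q|}\int s_Q^q\,dw\lesssim\sum_{j\geq0}4^{-j(q-1)}E_{2^jI}w\leq\sum_{j\geq0}2^{-j(2q-2-\beta)}E_Iw\lesssim E_Iw\,.
\end{equation}
This proves $\mathcal{A}_p(\sigma,\omega)\lesssim A_p(\sigma,\omega)$. Outside $2Q$, the size of the kernel gives $|T_\sigma\mathbf{1}_Q|\lesssim s_Q\,E_I\sigma$, and so by \eqref{eq:tails},
\begin{equation}\label{eq:far}
\int_{\mathbb{R}^2\setminus2Q}|T_\sigma\mathbf{1}_Q|^p\,d\omega\lesssim(E_I\sigma)^p\,(E_I\omega)\,|Q|\,.
\end{equation}

\textbf{The local part.} Let $x\in2Q$ with $t\equiv\min\{|x_2-a|,|x_2-b|\}>0$. The function $u\mapsto K_T(s,u)$ is odd. Its integral from $x_2-b$ to $x_2-a$ therefore equals its integral from $|x_2-b|$ to $|x_2-a|$, whence
\begin{equation}\label{eq:odd}
\left|\int_a^bK_T(s,x_2-y_2)\,dy_2\right|\leq\int_t^\infty\frac{u\,du}{(s^2+u^2)^{3/2}}=\frac1{\sqrt{s^2+t^2}}\leq t^{-2\beta}|s|^{2\beta-1}.
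\end{equation}
Let $B$ be the interval of length $4\ell$ centered at $x_1$, so that $I\subset B\subset8I$. Since $\sigma$ does not depend on $y_2$, we may integrate in $y_2$ first, using \eqref{eq:odd} with $s=x_1-y_1$. We then split $B$ into the sets $2^{-j}B\setminus2^{-j-1}B$ and apply \eqref{eq:growth} and \eqref{eq:compare}:
\begin{align*}
|T_\sigma\mathbf{1}_Q(x)|&\leq t^{-2\beta}\int_B|x_1-y_1|^{2\beta-1}\sigma(y_1)\,dy_1\lesssim t^{-2\beta}\sum_{j\geq0}(2^{-j}\ell)^{2\beta}E_{2^{-j}B}\,\sigma\\
&\leq\Big(\frac\ell t\Big)^{2\beta}\sum_{j\geq0}2^{-j\beta}E_B\sigma\lesssim\Big(\frac\ell t\Big)^{2\beta}E_I\sigma\,.
\end{align*}
This bound depends only on $x_2$, whereas $\omega$ depends only on $x_1$. As $2\beta p<\frac12$, we obtain
\[
\int_{2Q}|T_\sigma\mathbf{1}_Q|^p\,d\omega\lesssim(E_I\sigma)^p\,|2I|_\omega\int_0^\ell\Big(\frac\ell t\Big)^{2\beta p}dt\lesssim(E_I\sigma)^p\,(E_I\omega)\,|Q|\,.
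\]
Adding \eqref{eq:far} completes the proof, because $(E_I\sigma)^p(E_I\omega)|Q|\leq A_p(\sigma,\omega)^p|Q|_\sigma$.
\end{proof}

\subsection{Conclusion}\label{subsection:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{subsection:norm}, we may assume $1<p<2$. Choose $\alpha\in(0,\beta]$ with $2^{2+\alpha}\leq4+\tau$, and take $\epsilon$, $\sigma$ and $\omega$ from Proposition \ref{prop:weights}. Both weights have doubling constant at most $4+\tau$. They are $\beta$-regular and $A_p(\sigma,\omega)\lesssim1$, so Proposition \ref{prop:testing} gives \eqref{eq:scalar}, with a constant independent of $n$ and $\tau$. By Propositions \ref{prop:weights} and \ref{prop:norm},
\[
\mathfrak{N}_{R_2,p}(\sigma,\omega)^p\gtrsim c_\epsilon\,n^{1-\frac p2}.
\]
Since $p<2$, the norm exceeds $\Gamma$ once $n$ is large.
\end{proof}

\appendix

\section{One pair of weights makes the norm infinite}\label{section:single}

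This appendix is not needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:single}
Suppose $1<p<\infty$, $p\neq2$ and $\tau>0$. Then there are weights $\sigma$ and $\omega$, with doubling constant at most $4+\tau$ on $\mathbb{R}^2$, that satisfy \eqref{eq:scalar} and $\mathfrak{N}_{R_2,p}(\sigma,\omega)=\infty$.
\end{proposition}

\begin{proof}
Again let $1<p<2$, and fix $\alpha$ and $\epsilon$ as in Section \ref{subsection:conclusion}. Define
\[
n_j\equiv2^{j^2},\qquad\sigma\equiv\sum_{j\geq1}2^{-j}P_{n_j}\,,\qquad P^*\equiv\sup_{k\geq0}P_k\,,\qquad\omega\equiv(P^*)^{1-p}.
\]
Then $\sigma$ is a $1$-periodic weight with $\int_0^1\sigma=1$.

Let $n\geq0$, let $J$ be a triadic interval of length $3^{-n}$, and let $\lambda$ be the value of $P_n^*$ on $J$. We use Doob's maximal inequality in the form
\begin{equation}\label{eq:doob}
|\{x\in J:P^*(x)>\Lambda\lambda\}|\leq|J|/\Lambda\,,\qquad\Lambda>1\,.
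\end{equation}
Indeed, for $m>n$ the set $J\cap\{P_m^*>\Lambda\lambda\}$ is a disjoint union of triadic intervals on which $P_m$ has average greater than $\Lambda\lambda$, whereas $\int_JP_m\leq\lambda|J|$. Now let $m\to\infty$.

By \eqref{eq:doob}, $P^*$ is finite almost everywhere, so $\omega$ is a weight. Both $\sigma$ and $\omega$ inherit flatness from the $P_k$, and $\mathbb{E}_k\sigma\leq P^*$ for all $k\in\mathbb{Z}$. So, as in Proposition \ref{prop:weights}, they are $\alpha$-regular with $A_p(\sigma,\omega)\lesssim1$. This gives the doubling bound, and \eqref{eq:scalar} follows from Proposition \ref{prop:testing}.

Taking $\Lambda=2$ in \eqref{eq:doob} shows that $E_J\omega\geq2^{-p}\lambda^{1-p}$. Summing over $J\subset[0,1)$ and using \eqref{eq:entropy}, we get $\int_0^1(P_n^*)^p\omega\geq2^{-p}c_\epsilon n$. Since $M_{n_j}\sigma\geq2^{-j}P_{n_j}^*$, Proposition \ref{prop:norm} yields
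\[
\mathfrak{N}_{R_2,p}(\sigma,\omega)^p\gtrsim c_\epsilon\,2^{-jp}\,n_j^{1-\frac p2}\qquad\text{for every }j\geq1\,.
\]
The right side tends to infinity with $j$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} and Proposition \ref{prop:single} hold for $R_d$ on $\mathbb{R}^d$, $d\geq3$, with the same weights in $x_1$, doubling constant at most $2^d+\tau$, and constants that also depend on $d$. In \eqref{eq:odd} one uses oddness in the last variable and also integrates over $y_2,\dots,y_{d-1}$, which gives the same bound because
\[
\int_{\mathbb{R}^{d-2}}\int_t^\infty\frac{u\,du\,dz}{(s^2+|z|^2+u^2)^{(d+1)/2}}=\frac{C_d}{\sqrt{s^2+t^2}}\,.
\]
The exponent $2$ in $s_Q$ becomes $d$, so that $2^d$ replaces $4$ in \eqref{eq:tails}. In Proposition \ref{prop:norm} one shifts the cubes along $e_d$ and takes $R=\sqrt{d+8}$.
\end{remark}

\begin{thebibliography}{AlLuSaUr3}

\bibitem[AlLuSaUr1]{AlLuSaUr1} M. Alexis, J. L. Luna-Garcia, E. T. Sawyer and I. Uriarte-Tuero, \emph{Stability of weighted norm inequalities}, Rev. Mat. Iberoam. \textbf{41} (2025), 169--238.

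\bibitem[AlLuSaUr2]{AlLuSaUr2} M. Alexis, J. L. Luna-Garcia, E. T. Sawyer and I. Uriarte-Tuero, \emph{The $T1$ theorem for the Hilbert transform fails when $p$ is not $2$}, arXiv:2301.10046.

\bibitem[AlLuSaUr3]{AlLuSaUr3} M. Alexis, J. L. Luna-Garcia, E. T. Sawyer and I. Uriarte-Tuero, \emph{The scalar $T1$ theorem for pairs of doubling measures fails for Riesz transforms when $p$ not $2$}, arXiv:2308.15739.

\bibitem[CrMaPe]{CrMaPe} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, Basel, 2011.

\bibitem[GaKiSc]{GaKiSc} J. Garnett, R. Killip and R. Schul, \emph{A doubling measure on $\mathbb{R}^d$ can charge a rectifiable curve}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1673--1679.

\bibitem[Gun]{Gun} R. F. Gundy, \emph{On the class $L\log L$, martingales, and singular integrals}, Studia Math. \textbf{33} (1969), 109--118.

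\bibitem[Hyt]{Hyt} T. Hyt\"onen, \emph{The two-weight inequality for the Hilbert transform with general measures}, Proc. Lond. Math. Soc. \textbf{117} (2018), 483--526.

\bibitem[Kah]{Kah} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. \textbf{15} (1969), 185--192.

\bibitem[KaTr]{KaTr} S. Kakaroumpas and S. Treil, \emph{``Small step'' remodeling and counterexamples for weighted estimates with arbitrarily ``smooth'' weights}, arXiv:1811.11299.

\bibitem[Lac]{Lac} M. T. Lacey, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. \textbf{163} (2014), 2821--2840.

\bibitem[LaSaShUr]{LaSaShUr} M. T. Lacey, E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. \textbf{163} (2014), 2795--2820.

\bibitem[LaWi]{LaWi} M. T. Lacey and B. D. Wick, \emph{Two weight inequalities for Riesz transforms: uniformly full dimension weights}, arXiv:1312.6163.

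\bibitem[MaZy]{MaZy} J. Marcinkiewicz and A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. \textbf{32} (1939), 115--121.

\bibitem[NaVo]{NaVo} F. Nazarov and A. Volberg, \emph{The Bellman function, the two-weight Hilbert transform, and embeddings of the model spaces $K_\theta$}, J. Anal. Math. \textbf{87} (2002), 385--414.

\bibitem[SaWi]{SaWi} E. T. Sawyer and B. D. Wick, \emph{Two weight $L^p$ inequalities for fractional vector Riesz transforms and doubling measures}, arXiv:2211.01920.

\bibitem[Ste]{Ste} E. M. Stein, \emph{Note on the class $L\log L$}, Studia Math. \textbf{32} (1969), 305--310.

\bibitem[Vuo]{Vuo} E. Vuorinen, \emph{Two-weight $L^p$-inequalities for dyadic shifts and the dyadic square function}, Studia Math. \textbf{237} (2017), 25--56.

\end{thebibliography}

\end{document}
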